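# Parabolic fibres and monodromy of the fixed-point multiplier map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Phi_d$ send an affine conjugacy class of degree $d$ polynomials to its fixed-point multipliers. Sugiyama described the fibres of $\Phi_d$ when no multiplier equals $1$, and later work treated the other finite fibres. We determine the irreducible components, and their dimensions, of every remaining fibre, with no genericity assumption. We also compute the monodromy group of $\Phi_d$ in every degree.

## 1. Introduction

Let $\mathrm{MP}_d$ be the space of affine conjugacy classes of polynomials of degree $d\ge4$. The map $\Phi_d:\mathrm{MP}_d\to\widetilde\Lambda_d$ sends $f$ to the multiset of its fixed-point multipliers. Here $\widetilde\Lambda_d\subset\mathbb C^d/S_d$ is defined by $\sum_i\prod_{j\ne i}(1-\lambda_j)=0$.

For $\bar\lambda\in\widetilde\Lambda_d$, let $k$ be the number of entries equal to $1$. Then $k\neq1$, and if $k\ge2$ the other entries are arbitrary.

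### Previous results

Fujimura [F] showed that $\Phi_d$ has degree $(d-2)!$. For $k=0$, Sugiyama [S1] gave an algorithm that counts every fibre, and showed that $\Phi_d$ is a covering over each stratum of a natural stratification. He later found a closed formula [S2]. The empty fibres are determined by a theorem of Gendron and Tahar [GT1].

If the multiplicity and holomorphic index of every multiple fixed point are also prescribed, the problem is again finite. The generic count is in [S3, GT2], and Chen and Prado [CP] gave the count, with labelled fixed points, for all indices. This covers $k=2,3$, where the extra data are determined by $\bar\lambda$. The covering property was extended to all strata of differentials in [CMST].

For $k\geq4$, Sugiyama [S1] remarks only that the fibre may have positive dimension. Components of related loci of differentials are classified in [LW], for vanishing sums of residues, and in [CGPT], for generic residues and several zeros. Neither covers the fibres of $\Phi_d$.

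Gendron and Tahar [GT2] found the local monodromies of the covering with labelled fixed points, and showed that they are even when there are more than six. They computed the monodromy group for at most three distinct fixed points, which is still the range recorded in [CMST]. The monodromy is also discussed in Roberts's lecture [R]. For even $d$, the square-root invariant of Zapponi and Kochetkov [Z, K] splits the generic fibre into two blocks.

### New results

Fibres are given their reduced structure.

**Theorem A.** Let $\bar\lambda$ have exactly $k\ge4$ entries equal to $1$, and let $\lambda_1,\dots,\lambda_s$ be the others, where $s=d-k$. For $2n_2+3n_3=k$, let $F(n_2,n_3)$ be the closure of the set of classes in $\Phi_d^{-1}(\bar\lambda)$ with exactly $n_2$ double and $n_3$ triple fixed points.

1. The irreducible components of $\Phi_d^{-1}(\bar\lambda)$ are exactly those of the sets $F(n_2,n_3)$. The set $F(n_2,n_3)$ is nonempty, of pure dimension $n_2+n_3-1$.

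2. $F(n_2,n_3)$ has exactly $\nu+\varepsilon$ irreducible components, where
$$\nu=\begin{cases}
2&\text{if } n_3=0,\ s\ge2\text{ is even, and }\lambda_1,\dots,\lambda_s\text{ are distinct},\\
3&\text{if } n_2=0,\ s=2,\ \lambda_1\ne\lambda_2,\\
2&\text{if } n_2=0,\ s=2,\ \lambda_1=\lambda_2,\\
1&\text{otherwise.}\end{cases}$$
Here $\varepsilon=1$ if $(n_2,n_3)\in\{(2,0),(0,2)\}$, $s\ge4$, and the multiset $\{\lambda_1,\dots,\lambda_s\}$ is invariant under $\lambda\mapsto2-\lambda$. Otherwise $\varepsilon=0$.

3. The fibre is connected if $k=5$ or $k\ge7$.

For example, the fibre of $\Phi_8$ over $\{1,1,1,1,-1,0,2,3\}$ consists of three irreducible curves.

**Theorem B.** The monodromy group of $\Phi_d$, acting on the $N=(d-2)!$ points of a general fibre, is:

| $d$ | $4$ | $5$ | $6$ | odd, $\ge7$ | even, $\ge8$ |
|---|---|---|---|---|---|
| group | $S_2$ | $S_6$ | $(S_{12}\wr S_2)\cap A_{24}$ | $A_N$ | $A_{N/2}\wr S_2$ |

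Thus the Zapponi–Kochetkov blocks are the only nontrivial block system. For $d\ge5$, a general polynomial cannot be recovered from its multipliers by radicals.

The proofs use the strip decomposition of Douady–Estrada–Sentenac and Branner–Dias [BD], and the tree surgery of [GT2]. The exceptions in Theorem A are analogues of the spin parity, rotation number and hyperelliptic components of [KZ, B].

## 2. Diagrams

Put $P(z)=z-f(z)$ and $\omega=dz/(2\pi iP)$. Conjugacy classes of $f$ correspond to isomorphism classes of $(\mathbb P^1,\omega)$. Unless it is normalized, a "polynomial" means such a class.

The only zero of $\omega$ is $\infty$. The period of $\omega$ around a root of $P$ is the *index* of that root. At a simple root $\zeta_i$ the index is $m_i=1/P'(\zeta_i)=1/(1-\lambda_i)$. Write $m_K=\sum_{i\in K}m_i$. A saddle connection is a loop at $\infty$, so its period is a nonzero sum of indices.

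We use two known facts.

**(F1)** [GT2, §2.2] On the space of polynomials with at least two distinct, labelled roots of given multiplicities, the indices, subject to having sum zero, are local coordinates.

A *diagram* consists of the following data, taken up to rotation:

- $2d-2$ *sites* on an oriented circle;
- alternating signs on the arcs between the sites, which we call *corners*;
- disjoint chords joining sites, each with an even number of sites on either side.

A site on no chord is a *bullet*, written $\bullet$. The regions and chords are the vertices and edges of a tree. Give each edge a *weight* $z_e\in\mathbb C$ with positive *length* $\operatorname{Re}z_e$.

A weighted diagram defines a translation surface. Take a half-plane with vertical boundary for each bullet, and a strip $0\le\operatorname{Re}z\le\operatorname{Re}z_e$ for each chord. Each site then owns one vertical boundary line, and the pieces lie alternately to the right and left of these lines. Give each line an origin; on a strip the origins are $0$ and $z_e$. Across a positive corner, glue the upper rays of the two adjacent lines. Across a negative corner, glue the lower rays.

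**(F2)** [BD; see also GT2, §3] This construction is continuous in the weights. It is a bijection between weighted diagrams and polynomials with no vertical saddle connection. A region with $2b-2$ bullets corresponds to a root of multiplicity $b$. Its index is $\sum\pm z_e$, summed over its edges, where the sign is that of its corners adjacent to $e$. For monic centred $P$, the sites correspond to fixed directions at $\infty$.

All corners at a simple root have the same sign. So $|\operatorname{Re}m_i|$ is the total length of the edges at that root.

Deleting a set $E$ of edges cuts the tree into *clusters*. Each cluster is a diagram, and each deleted edge marks a corner in each of the two clusters it joined. To *flip* $E$, advance every marked corner past one site and reattach the edges. A cluster consisting of one simple root has no sites and just changes sign.

**Lemma 1.** Let $E$ be one edge, or a set of pairwise non-adjacent edges none of which cuts off a single simple root. Let $\eta>0$. As $z_e\to i\eta$ for all $e\in E$, the polynomial tends to a limit with the same multiplicities. This is also a limit for the flipped diagram as $z_e\to-i\eta$, with the other lengths unchanged.

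*Proof.* No two strips of $E$ share a ray. Collapsing them to lines gives the following surface. The other pieces are unchanged. The line of the site *following* each marked corner now carries two origins, $\eta$ apart. The two segments that belong to one edge are glued together, and the infinite rays are glued as prescribed by the clusters. If a cluster is one simple root, it contributes a half-cylinder bounded by the segment. Since $\eta\ne0$, the zero and the poles keep their orders.

For $z_e=-i\eta$ the same description holds with *preceding* in place of *following*. The site following a marked corner precedes the advanced corner, so the two surfaces agree. ∎

For a chord with ends $e,\bar e$, and sites $x,y$ following them, the flip is
$$e\,xW\,\bar e\,yW'\ \longmapsto\ y\,e\,Wx\,\bar e\,W'. \tag{1}$$
The sites in $W$ and $W'$ keep their directions at $\infty$. Hence the chord advances by one site.

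**Lemma 2.** Suppose that the lengths of some edges joining multiple roots tend to $\infty$, with the other weights fixed. Then the polynomial converges to the one whose diagram has each of these chords replaced by two bullets.

*Proof.* Let $P$ be the proposed limit. Each compact subset of its surface avoiding the poles embeds by translations in all sufficiently late surfaces $P_n$. Choose coordinates so that these univalent maps are $\phi_n(z)=z+O(1/z)$. They form a normal family. Any limit is univalent on a finitely punctured sphere, hence is the identity. Now $P_n\circ\phi_n=\phi_n'P$ gives $P_n\to P$. Loops around the simple roots show that their labels are respected. ∎

Suppose that the number $s$ of simple roots is even and that $P=\rho\prod_i(z-\zeta_i)\,R(z)^2$ with $R$ monic. Put
$$\sigma=\rho^{s/2}\prod_{i<j}(\zeta_i-\zeta_j)\prod_iR(\zeta_i).$$
This is invariant under affine conjugation, changes sign under odd relabellings, and satisfies $\sigma^2=(-1)^{\binom s2}\prod m_i^{-1}$.

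A *star* is a diagram in which one root is joined to all the others, and those others are simple.

**Lemma 3.** If two stars with the same indices differ by interchanging the places of two leaves of the same sign, they have opposite values of $\sigma$.

*Proof.* The ratio of the two values is $\pm1$ and is continuous in the weights. When the two leaves have equal weights, the stars give the same polynomial with two labels exchanged. ∎

## 3. First reductions for Theorem A

If $s=0$, then $F(n_2,n_3)$ is the finite image of the space of monic centred products $A^2B^3$, with $A,B$ monic of degrees $n_2,n_3$. This space is irreducible of dimension $n_2+n_3-1$ and contains $z^d$. Every polynomial without simple roots has such a form, and Theorem A follows.

Assume now that $s\ge1$. Multiplying $P$ by a constant rescales all indices, so we may assume
$$\operatorname{Re}m_K=0\ \Longrightarrow\ m_K=0\qquad(K\subset\{1,\dots,s\}). \tag{2}$$

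For $\mathbf k=(k_1,\dots,k_r)$ with $k_j\ge2$ and $\sum k_j=k$, let $Y_{\mathbf k}$ be the space of tuples $(\rho,\zeta,w)$, modulo affine conjugation, such that
$$P=\rho\prod_{i=1}^s(z-\zeta_i)\prod_{j=1}^r(z-w_j)^{k_j},\qquad P'(\zeta_i)=1/m_i .$$
The $w_j$ are allowed to coincide.

**Lemma 4.** $Y_{\mathbf k}$ is nonempty and smooth of pure dimension $r-1$. Points with distinct $w_j$ are dense in it. Every component contains a point with $w_1=\dots=w_r$.

*Proof.* Stars give points of $Y_{\mathbf k}$. Consider the space of all tuples in which the $\zeta_i$ are simple roots. By (F1), the map $(m_1,\dots,m_s)$ is a submersion on each locus where the $w_j$ coincide in a given pattern. Hence it is a submersion everywhere, and coincidences occur in positive codimension in its fibres.

The indices at $w_1,\dots,w_r$ map each component dominantly to an affine space of dimension $r-1$. So the component has a point at which every proper nonempty partial sum of these indices has real part larger than $2\sum|m_i|$ in absolute value. By (2), this point has no vertical saddle connection.

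An edge separating two multiple roots then has length greater than $\sum|m_i|$, so it cannot meet a simple root. Let all such lengths tend to infinity and apply Lemma 2. ∎

Let $\mathbf k$ consist of $n_2$ twos followed by $n_3$ threes. The map $Y_{\mathbf k}\to\mathrm{MP}_d$ is finite, and by Lemma 4 its image is $F(n_2,n_3)$. These images cover the fibre, because every integer $\ge2$ is a sum of twos and threes. A polynomial whose multiple roots are all double or triple lies in only one of them. This proves part 1.

The components of $F(n_2,n_3)$ correspond to the components of $Y_{\mathbf k}$ modulo relabelling. By Lemma 4, permuting $w_j$ of equal multiplicity preserves each component. So only permutations of simple roots with equal multipliers matter.

**The case $s=1$.** Put $\zeta_1=0$. Then $\rho$ is determined by $w\in(\mathbb C^*)^r$, so $Y_{\mathbf k}$ is irreducible.

**The case $s=2$.** Put $\zeta_1=0$, $\zeta_2=1$ and $y_j=1-1/w_j\in\mathbb C\setminus\{0,1\}$. Then $Y_{\mathbf k}$ is given by $\prod y_j^{k_j}=-m_1/m_2$. Let $\delta=\gcd(k_j)$. Since $r\ge2$, there are exactly $\delta$ components,
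$$\prod y_j^{k_j/\delta}=\theta,\qquad \theta^\delta=-m_1/m_2 .$$
If $m_1=m_2$, exchanging the labels sends $\theta$ to $1/\theta$, which leaves $\lceil\delta/2\rceil$ orbits. This agrees with part 2.

From now on $s\ge3$.

## 4. Two multiple roots

We study the smooth curve $Y=Y_{(\beta,\gamma)}$, where $2\le\beta\le\gamma$. Call the two multiple roots $u$ and $v$.

### States and moves

In a diagram, the *spine* is the path from $u$ to $v$. The $m_i$ determine all weights off the spine. The weights on the spine have the form $\pm t+\text{const}$, with alternating signs. So when one spine edge is lengthened, the spine edges alternately grow and shrink.

Edges whose lengths vanish at the same moment are non-adjacent, and by (2) they have equal weights. Lemma 1 therefore lets us flip them together within $Y$. After the flip they are again spine edges that grow together, so the flip can be repeated.

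A diagram with one multiple root is a cyclic word in bullets and *branches*, the subtrees attached to that root. We use the following terms.

- The *height* of a corner is the distance in the tree from its region to the multiple root. *Ground* corners have height $0$.
- A *leaf* is a branch with one vertex. It occupies two sites, and the corner between them is its *centre*.
- A *sector* is the string of branches between two consecutive bullets.

A *state* $(U,V)$ is a pair of such words, for $u$ and $v$, with marked corners of opposite signs. Between them the two words contain each simple root once, with index $m_i$. Joining the marked corners by a short edge and adjusting the spine weights gives points of $Y$. So a state determines a component of $Y$. Write $\sim$ for "determines the same component".

By Lemma 1, both marks may be advanced together. We therefore view $U$ and $V$ as periodic bi-infinite words, with $U$ written above $V$. Their corners are numbered by $\mathbb Z$ and have heights $h_U(j)$ and $h_V(j)$. In formulas we display one period of each word, starting from corner $0$.

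**Transfer.** If the centre of a leaf $a$ is opposite a ground corner of the other word, then $a$ may be moved to that corner. Afterwards its centre is opposite the gap it left.

To see this, join the two corners and lengthen the new edge until the old edge of $a$ vanishes.

A leaf adjacent to the gap now has its centre opposite an end of $a$, which is a ground corner. Hence *if one leaf of a string of consecutive leaves can be transferred, all of them can*.

**Exchange.** If corner $0$ is ground in both words and $X,X'$ contain no bullet, then
$$(X\bullet U',\ X'\bullet V')\ \sim\ (U'\bullet X',\ V'\bullet X).$$
Indeed, let the joining edge become infinitely long. By Lemma 2, both sides tend to the point of $Y$ with cyclic word $\bullet X\bullet U'\bullet X'\bullet V'$.

These rules are unchanged if the direction of reading is reversed.

Let $L$ be the total length of the edges joining two simple roots. Flips of vanishing edges, transfers and exchanges preserve $L$.

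**Lemma 5.** Suppose that $h_V(j)$ is even and $h_U(j)+h_V(j)>0$. Then there is an equivalent state in which:

- $L$ is no larger;
- $L$ is strictly smaller if $h_U(j)$ is even;
- the lower word has more simple roots if $h_V(j)=0$.

*Proof.* Join the words at $j$ and lengthen the new edge until some edge vanishes. The spine has $h_U(j)+h_V(j)+1$ edges, and the one at $v$ grows. So $L$ changes at rate $-1$ if $h_U(j)$ is even, and at rate $0$ otherwise. If $h_V(j)=0$, the new cluster of $v$ contains the old one together with the far end of the new edge.

If exactly one edge vanishes, we have reached a state. If several vanish, flip them until the one nearest $v$ is attached to $v$ itself, and lengthen them again. By the same computation, $L$ does not increase and the cluster of $v$ gains a simple root. So this process ends, and it ends at a state. ∎

### Reaching a standard state

Consider states in which every branch is a leaf. Such a state is *bare* if $U$ consists only of bullets. It is *symmetric* if $\beta=\gamma$, $h_U=h_V$, and opposite leaves have opposite indices.

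**Proposition 6.** Every component of $Y$ contains a bare or a symmetric state.

*Proof.* The proof of Lemma 4 gives a point of the component whose spine is one edge. Shrinking that edge gives a state.

Call a state of the component *extremal* if $L$ is minimal and, subject to this, $V$ has as many simple roots as possible. Lemma 5 gives:

(i) If $L$ is minimal, two opposite heights are never both even unless both are $0$.

(ii) In an extremal state, $h_V(j)=0$ implies $h_U(j)=0$.

Take an extremal state. By (ii), bullets of $V$ face bullets. Each occurrence of a leaf of $V$ faces either a leaf, when we call it *matched*, or $\bullet\bullet$, when we call it *free*.

A non-leaf branch of $V$ begins with heights $0,1,2$. By (i) and (ii), the opposite heights are $0,0,1$. So its first site faces a bullet, and likewise so does its last.

*Step 1: all branches are leaves.* Suppose that an occurrence $C$ of a sector of $V$ contains a non-leaf branch.

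First suppose that $C$ also contains a free leaf. After reversing the direction if necessary, $C$ contains a free leaf $c$, then $l\ge0$ matched leaves, then a non-leaf branch. Transfer $c$ and put its centre at $0$. In the upper word, $c$ is followed by a bullet and $l$ leaves, so corner $2l+2$ is ground. In the lower word that corner has height $2$. This contradicts (i).

Now suppose that $C$ contains no free leaf. Let it begin with exactly $l$ leaves and end with exactly $l'$ leaves. We may assume $l\ge l'$. Read from the start of $C$, the state is $(M\bullet U',\,C\bullet V')$, where $M$ consists of $l$ leaves and $V'$ ends with a bullet.

Exchange gives $(U'\bullet C,\,V'\bullet M)$. The lower word ends in $\bullet\bullet M$, so it is ground at $0,-2,\dots,-2l-2$. The upper word has height $2$ at $-2l'-2$. This again contradicts (i).

So all branches of $V$ are leaves, and by (ii) so are those of $U$. Thus $L=0$. Assume from now on that the state is not bare. Then every extremal state has a matched leaf.

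*Step 2: no extremal state has a free leaf.* Otherwise, in some extremal state a matched leaf $c'$ is followed by $t\geq0$ bullets and then by a free leaf $c$. Choose such a state with $t$ minimal. Above this string stands $a\bullet^{t+2}$. Hence $t+2\le2\beta-2\le2\gamma-2$, and both strings fit in one period:
$$(U,V)=(a\bullet^{t+2}U',\ c'\bullet^tc\,V').$$

If $t\ge1$, exchange gives the extremal state $(\bullet^{t+1}U'\bullet c',\ \bullet^{t-1}c\,V'\bullet a)$. It has the same pattern with $t-1$ in place of $t$, a contradiction.

If $t=0$, write $V=C\bullet V''$, where $C$ is a string of at least two leaves. Exchange gives $(\bullet U'\bullet C,\ V''\bullet a)$. The penultimate leaf of $C$ has centre $-3$, which is a ground corner below. Transfer all of $C$. The lower word has now gained $a$, which contradicts extremality.

Hence $h_U=h_V$ in every extremal state.

*Step 3: the periods agree.* Read from the last leaf of a nonempty sector. An exchange followed by a shift gives
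$$(a\bullet U',\ a'\bullet V')\sim(\bullet\, a'U',\ \bullet\, a\,V'). \tag{3}$$
If the periods are $p$ and $q$, this changes $h_U$ exactly on $\{1,2\}+p\mathbb Z$ and $h_V$ exactly on $\{1,2\}+q\mathbb Z$. Both states are extremal, so $p=q$. Therefore $\beta=\gamma$, and the leaves form $s/2$ opposite pairs.

*Step 4: opposite leaves have opposite indices.* Suppose $m_a+m_{a'}\ne0$ for some opposite pair. By (2), the two leaves have different lengths. Move the bullets backwards using (3) until the state is
$$(aB\bullet^{2\beta-2},\ a'B'\bullet^{2\beta-2}).$$
Here $B$ is nonempty, because $s\ge3$. Interchanging the two words does not change the limit in Lemma 2, so we may assume that $a$ is shorter than $a'$.

Join the centres of $a$ and $a'$, and lengthen the new edge until $ua$ vanishes. The upper word becomes $B\bullet^{2\beta-2}$, of period $p'$ say. The lower word has the two-vertex branch formed by $a'$ and $a$ on $[-2,2]$, followed by $B'$ and then by bullets up to $p'+2$.

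The first leaf of $B$ has a centre at $p'+1$, which is ground below. Transfer all of $B$, so that the upper word has only bullets. Now join $u$ to the corner of $a$, and lengthen until $aa'$ vanishes. The resulting state has $L=0$ and has $s-1>s/2$ leaves below. This contradicts extremality.

So the state is symmetric. ∎

Symmetric states exist exactly when $\beta=\gamma$ and the multiset $\{m_i\}$ is invariant under negation. The second condition says that $\{\lambda_i\}$ is invariant under $\lambda\mapsto2-\lambda$.

**Lemma 7.** If symmetric states exist, the components containing them form one orbit under relabelling. None of these components contains a bare state.

*Proof.* In a symmetric state, join the centres of an opposite pair $a,a'$ and lengthen. The edges $ua$ and $a'v$ vanish together. Flip them until they reach any chosen pair of opposite ground corners, and lengthen until $aa'$ vanishes. This moves the pair to the chosen place. So all symmetric states with the same pairing are equivalent. Any two pairings differ by a permutation that preserves the indices.

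If a symmetric state is joined at ground corners, its weighted diagram is invariant under a half-turn that reverses the signs. So an affine involution takes $\omega$ to $-\omega$, which means that $P$ is even after centring. This holds on an open subset of the component, hence on all of it.

The involution of an even $P$ fixes at most one root, so it exchanges $u$ and $v$. This is impossible for a bare state joined at ground corners, where $u$ has one edge and $v$ has several. ∎

## 5. Bare states and the proof of Theorem A

A bare state is determined by its lower word, a cyclic word in $s$ leaves and $2\gamma-2$ bullets. Leaves of the two signs occupy alternate sectors. Call two consecutive sites a *step*, and a string of consecutive leaves a *run*.

**Jumps.** A leaf may be moved by any multiple of $\beta$ steps, measured in the word without it, provided that it lands on a ground corner. To do this, transfer it to the upper word, which then has period $2\beta$, and transfer it back.

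**Gathering.** Consider two runs of the same sign, with $i\ge1$ and $i'\ge0$ leaves. An empty run means any ground corner of the appropriate sign. The displacements that take some leaf of the first run into the second include $i+i'$ consecutive integers. So if $i+i'\ge\beta$, one of them is a jump. In particular:

- a run of at least $\beta-1$ leaves can absorb any other leaf of its sign;
- a run of at least $\beta$ leaves can be moved anywhere, or split between two places in any proportion, possibly with its order changed.

**Local relations.** Let $a,c$ be leaves, and let each of $Z,Z'$ be a leaf or $\bullet\bullet$. Inside any bare word we have
$$Za\bullet Z'c\sim aZ\bullet cZ'\qquad(\beta=2), \tag{4}$$
$$acZ\sim Zac,\qquad aZcZ'\sim ZaZ'c\qquad(\beta=3). \tag{5}$$

For (4), let $R$ be the rest of the word. Transferring $c$ gives $(c\bullet\bullet,\ a\bullet Z'RZ)$. Exchange gives $(\bullet\bullet a,\ Z'RZ\bullet c)$. Now transfer $a$ at corner $-5$.

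For (5), transfer $c$ and then $a$ to the upper word. It becomes $a\bullet^ic\bullet^{4-i}$, with $i=0$ or $2$ respectively. The centres of $a$ and $c$ are opposite the two ends of $Z$, respectively of $ZZ'$. Transferring $c$ back, and then $a$, gives the right-hand side.

**Proposition 8.**

(a) Let $\beta=2$. If $\gamma$ and $s$ are both even, the bare states lie in exactly two components of $Y$, distinguished by $\sigma$. Otherwise they lie in one.

(b) If $\beta=3$ and $3\mid\gamma$, the bare states lie in one component.

*Proof.* A bare word with one leaf removed has $\gamma+s-2$ steps. If this number is prime to $\beta$, any leaf can jump to any ground corner of the appropriate sign, and all bare states are equivalent. Assume that it is not prime to $\beta$.

(a) Now $\gamma\equiv s\pmod 2$. By gathering, every word is equivalent to one of the form $A\bullet B\bullet^{2\gamma-3}$, where $A$ contains all leaves of a fixed majority sign. Thus $|A|\ge2$.

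Jumps give all even permutations of $A$ and of $B$. If $|B|\ge2$, relation (4) makes a transposition in both. So there are at most two classes, determined by the product of the signs of the orders of $A$ and $B$.

If $\gamma$ and $s$ are even, then $\sigma$ is locally constant on $Y$. By Lemmas 2 and 3 it separates the two classes.

Let $\gamma$ and $s$ be odd. A run of $j\ge2$ leaves can be moved across $\bullet\bullet$ by jumps. Each jump is an even permutation of the $j+1$ objects involved, so the order of the run changes by a permutation of sign $(-1)^j$. If $|B|=1$, relation (4) with $Z'=\bullet\bullet$ moves $B$ across $\bullet\bullet$ at the cost of one transposition in $A$.

Move $B$, and then $A$, forward across two bullets. We return to the same normal form, with the product of signs multiplied by $(-1)^s=-1$. So there is one class.

(b) Now $s\equiv2\pmod3$, so $s\ge5$. At least three leaves have the same sign, say positive. Let three of them be at successive distances of $x$ and $y$ steps. One of $x$, $y$, $x+y$ is not $2$ modulo $3$, so a jump makes two positive leaves adjacent. They absorb the other positive leaves and form a run $A$ with $|A|\ge3$.

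A negative leaf can now be moved to any place in another negative sector. Indeed, each of the two arcs between its old and new places contains a positive sector. Split $A$ between these arcs so that the required displacement is a multiple of $3$. Then jump and gather $A$ again.

There are at least two negative sectors. So we can reach $A\bullet^{2\gamma-3}B\bullet$ with $B$ in any prescribed order.

The first relation in (5) gives all even permutations of $A$. For the last three leaves of $A$, the second relation and a jump give
$$abc\bullet\bullet\ \sim\ ba\bullet\bullet\, c\ \sim\ cba\bullet\bullet .$$
This is an odd permutation, so there is one class. ∎

**End of the proof of Theorem A.** Let $\mathbf k$ be as in §3, and put $\beta=k_1$ and $\gamma=k-\beta$. The locus $w_2=\dots=w_r$ in $Y_{\mathbf k}$ is $Y_{(\beta,\gamma)}$. By Lemma 4, every component of the smooth variety $Y_{\mathbf k}$ meets this locus, so it contains a bare or a symmetric state.

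Symmetric states require $\beta=\gamma$, that is, $\mathbf k=(2,2)$ or $(3,3)$. By Lemma 7 they contribute exactly $\varepsilon$ components. It remains to count the components containing bare states.

*If $n_2=0$,* there is one, by Proposition 8(b).

*If $n_3=0$,* there is one when $s$ is odd. When $s$ is even there are two, because $\sigma$ is locally constant on all of $Y_{\mathbf k}$. A transposition of labels reverses $\sigma$. So relabelling identifies these two components exactly when two multipliers coincide.

*If $n_2,n_3\ge1$,* we show that there is one. We may assume that $\gamma$ and $s$ are even. By Lemma 2, a bare word $W$ for $(2,k-2)$ is connected to the star obtained by inserting $\bullet^4$ at any ground corner of $W$. The same holds for $(3,k-3)$ with $\bullet^6$, and both curves lie in $Y_{\mathbf k}$.

Hence the stars $Rab\bullet^6$ and $Ra\bullet^6b$ lie in one component of $Y_{\mathbf k}$. So do the bare words $Rab\bullet\bullet$ and $Ra\bullet\bullet\, b$ for $(2,k-2)$. A jump takes the latter to $Rba\bullet\bullet$. By Lemma 3, this joins the two classes of Proposition 8(a).

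Part 2 follows.

Finally, if $k=5$ or $k\ge7$, there is a type with $n_2,n_3\ge1$. Its set $F(n_2,n_3)$ is irreducible and contains every class in the fibre that has a single multiple fixed point. By Lemma 4, every component of the fibre contains such a class. This proves part 3. ∎

## 6. Proof of Theorem B

Let $H=\{m\in\mathbb C^d:\sum m_i=0\}$. Let $H^\circ$ be the complement of the hyperplanes $m_I=0$, for $I$ proper and nonempty. Polynomials with labelled simple roots form a connected covering of $H^\circ$ of degree $N$ [S1; GT2, Theorem 1.2]. Its monodromy group $G_d$ is a subgroup of $\operatorname{Mon}(\Phi_d)$. The case $d=4$ follows, so let $d\ge5$.

### Local monodromy

Put $n=d-1$. Take the base point in the convex set where $\operatorname{Re}m_i>0$ for all $i\le n$. Every diagram there is a star with centre $d$. So the fibre is the set of cyclic orders of $1,\dots,n$.

For odd $d$, call the whole fibre a *block*. For even $d$, the *blocks* are the two orbits of $A_n$. By Lemma 3 these are the level sets of $\sigma$, so they are permuted by $\operatorname{Mon}(\Phi_d)$.

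Let $g_I$ be a meridian around a general real point of $m_I=0$. Its action, first found in [GT2], can be read from Lemma 1. It fixes the diagrams with no edge cutting off $I$, and on the others it flips that edge twice. Put $p=|I|\le q=d-p$.

**(M1)** For $I=\{i\}$ with $i\le n$, the meridian $g_i$ moves $i$ past its successor in the cyclic order. The orbit $O_i(x)$ consists of the $d-2$ cyclic orders that agree with $x$ after $i$ is deleted.

**(M2)** For $p\ge2$, the two marked clusters can be chosen in $(p-1)!(q-1)!$ ways. On these diagrams $g_I$ has $(p-2)!(q-2)!\gcd(p-1,q-1)$ cycles, each of length $\operatorname{lcm}(p-1,q-1)$.

**(M3)** For $p=2$, the power $g_I^{d-3}$ fixes every diagram. By (1), it turns $(d-3)!$ of them through $2(d-3)$ sites. So on monic centred polynomials it acts over these classes as the rotation by $\pm2\cdot2\pi/(d-1)$, with one common sign. It acts trivially over all other classes.

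**Lemma 9.** For each $i\le n$, the group $G_d$ has a subgroup that commutes with $g_i$ and permutes the $(d-3)!$ orbits of $g_i$ as $G_{d-1}$ permutes its fibre. This subgroup contains an element equal to $g_i^2$ on $(d-4)!$ of the orbits and trivial on the others.

*Proof.* Let $Q$ be monic and centred of degree $d-1$, with simple roots labelled by the $j\ne i$. Put $P=(1-\epsilon z)Q$. The index at $1/\epsilon$ is $m_i=-\eta^{d-2}$, where $\eta=\epsilon+O(\epsilon^2)$. By (F1), the map $(Q,\epsilon)\mapsto((m_j)_{j\ne i,d},\eta)$ is locally biholomorphic along $\epsilon=0$.

Work over a compact subset of the base for degree $d-1$ that contains generating loops, and fix a small $\eta\neq0$. The $(d-2)!$ monic centred solutions $Q$ then deform to solutions $P$.

A conjugacy between two such $P$ that respects labels is a rotation $z\mapsto\alpha z$ with $\alpha^{d-2}=1$, and it divides $\eta$ by $\alpha$. So the solutions with our fixed $\eta$ are distinct, and they exhaust the fibre.

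Under this identification, $g_i$ acts on $Q$ as the rotation by $\pm2\pi/(d-2)$. Loops with $\eta$ fixed act as the monodromy of monic centred polynomials of degree $d-1$. Now apply (M3) in degree $d-1$. ∎

### The lower bound

**Proposition 10.** For $d\ge5$, the group $G_d$ contains the alternating group of each block.

*Proof.* We use induction on $d$, and two standard facts.

- If the supports of $g$ and $h$ meet only in $x$, then $ghg^{-1}h^{-1}$ is a 3-cycle on $\{x,gx,hx\}$.
- A family of 3-cycles whose supports are connected by overlaps generates the alternating group of their union.

The moves $x\mapsto g_i^2x$ generate all even rearrangements. They therefore connect each block; for odd $d$, note that a rotation of the $n$ letters is odd. So it suffices to find, for each $x$ and $i$, a 3-cycle in $G_d$ on $\{x,g_i^2x,g_j^2x\}$ for some $j$.

Choose $j\ne i$ not adjacent to $i$ in $x$. Then $O_i(x)\cap O_j(x)=\{x\}$.

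*The case $d=5$.* By Lemma 9 and transitivity, $G_5$ contains the restrictions of $g_i^2$ to $O_i(x)$ and of $g_j^2$ to $O_j(x)$. Take their commutator.

*A construction for $d\ge6$.* By Lemma 9, the $g_i$-orbits are grouped into blocks for $G_{d-1}$. These blocks have size at least $6$ and greater than $(d-4)!$. Let $\mathcal U$ be the set of $(d-4)!$ orbits in Lemma 9. Some block meets $\mathcal U$ in a proper nonempty subset.

By induction, some element of $G_{d-1}$ changes $\mathcal U$ by replacing exactly one orbit $O$ with an orbit $O'$ of that block. Taking a commutator gives an element
$$t_i(O,O')\in G_d$$
equal to $g_i^2$ on $O$, to $g_i^{-2}$ on $O'$, and trivial elsewhere. By conjugation, such an element exists for any two distinct orbits in one block.

Call the cyclic order induced on the letters other than $i,j$ the *reduced order*. It is constant on $g_i$-orbits and on $g_j$-orbits. Each reduced order belongs to $d-3$ orbits of each kind.

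*The case $d\ge7$.* A block contains more than $2(d-3)$ orbits. So we can choose $O'$ and $O''$ in the blocks of $O_i(x)$ and $O_j(x)$ such that $x$, $O'$ and $O''$ have three different reduced orders. The supports of $t_i(O_i(x),O')$ and $t_j(O_j(x),O'')$ then meet only in $x$. Take their commutator.

*The case $d=6$.* The six $g_i$-orbits form one block, and there are two reduced orders. Choose $x'$ with the other reduced order and with $i,j$ non-adjacent. The commutator of $t_i(O_i(x),O_i(x'))$ and $t_j(O_j(x),O_j(x'))$ is $cc'$, where $c$ and $c'$ are the desired 3-cycles at $x$ and $x'$.

The support of $cc'$ meets four $g_i$-orbits. Let $O$ be a fifth. Since $g_i^4=1$, the element $t_i(O_i(x'),O)$ conjugates $cc'$ to $cc'^{-1}$. Hence $c^2\in G_6$, and so $c\in G_6$. ∎

### The upper bound

We have $H/S_d\cong\mathbb C^{d-1}$. The map $\Phi_d$ is a covering away from the images of the hyperplanes $m_I=0$ and $m_1=m_2$. So $\operatorname{Mon}(\Phi_d)$ is generated by the conjugates of:

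- $g_1$;
- one $g_I$ for each size $2\le p\le d/2$;
- the half-turn $\tau$ around $m_1=m_2$.

On cyclic orders, $\tau$ exchanges the letters $1$ and $2$. It is a product of $N/2$ transpositions.

**Odd $d$.** For $d=5$, $\tau$ is odd, so the group is $S_6$. For $d\ge7$, $\tau$ is even, $g_1$ has odd order, and the number of cycles in (M2) is even because $q\ge4$. So the group is $A_N$.

**Even $d$.** Put $M=N/2$. We know that
$$A_M\times A_M\subset\operatorname{Mon}(\Phi_d)\subset S_M\wr S_2 .$$
It remains to find the image of $\operatorname{Mon}(\Phi_d)$ in the quotient of these two groups, which has order $8$.

For $p\ge2$, the meridian $g_I$ preserves $\sigma$, because no $m_i$ vanishes near it. Since $q\ge3$, it can be chosen inside $m_j=m_{j'}$ for two labels $j,j'\notin I$. It then commutes with exchanging these labels, which swaps the blocks. So each block contains half of the cycles in (M2).

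If $p$ and $q$ are even, these cycles have odd length. If $p$ and $q$ are odd and $d\geq8$, then $q\ge5$ and $\gcd(p-1,q-1)$ is even, so each block contains an even number of them. Thus $g_I\in A_M\times A_M$, except when $d=6$ and $p=3$. In that case $g_I$ is one transposition in each block.

Let $d\ge8$. The product $\tau g_1$ preserves the blocks. It commutes with the Klein four-group permuting the letters $3,4,5,6$, which acts freely on each block. The centralizer of a free action of the Klein four-group $V_4$ is a wreath product $V_4\wr S_l$, which consists of even permutations. So $\tau g_1\in A_M\times A_M$.

The image is therefore a 2-group generated by the conjugates of the image of $\tau$. Such a group is cyclic. Hence
$$\operatorname{Mon}(\Phi_d)=(A_M\times A_M)\rtimes\langle\tau\rangle=A_M\wr S_2 .$$

Let $d=6$. Here $g_1$ is a product of six 4-cycles, so all the generators lie in $A_{24}$. The elements $\tau$ and $g_{\{1,2,3\}}$ generate a subgroup of order $4$ in the quotient. Hence $\operatorname{Mon}(\Phi_6)=(S_{12}\wr S_2)\cap A_{24}$. ∎
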